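\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Dh}{\widehat D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Finiteness of the Singular Set of the Two Dimensional Nematic Liquid Crystal Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

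\begin{document}

\begin{abstract}
We prove that the global weak solution of the nematic liquid crystal flow in a smooth bounded planar domain has only finitely many singular points, under either the partially free or the Dirichlet boundary condition. The kinetic energy never concentrates, and the elastic energy lost at each singular point is quantized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\RR^2$ be a bounded connected domain with smooth boundary and outer unit normal $n$. We study the singularities of the system
\begin{equation}\label{LCF}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot\big(\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I_2\big)\\
\nabla\cdot u=0\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d
\end{cases}
\quad\text{in }\Omega\times(0,\infty)
\end{equation}
for a velocity $u$, a pressure $P$ and a director $d=(d^1,d^2,d^3)$ with values in $\Sph$. Here $(\nabla d\odot\nabla d)_{kl}=\partial_kd\cdot\partial_ld$. This is Lin's simplification \cite{Lin89} of the Ericksen--Leslie equations, with the physical constants set to one. Writing $\DD u=\frac12(\nabla u+\nabla u^T)$, we impose either the partially free boundary condition of \cite{LSWZ23},
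\begin{equation}\label{PFB}
u\cdot n=(\DD u\,n)_{\rm tan}=0,\qquad \partial_nd^1=\partial_nd^2=d^3=0\qquad\text{on }\partial\Omega,
\end{equation}
or, for a given $h\in C^{2,\alpha}(\partial\Omega,\Sph)$, the Dirichlet condition
\begin{equation}\label{DBC}
u=0,\qquad d=h\qquad\text{on }\partial\Omega.
\end{equation}
We call these the \emph{free case} and the \emph{Dirichlet case}.

\medskip

For initial data $(u_0,d_0)$ of finite energy, a global weak solution was constructed by Lin, Lin and Wang \cite{LLW10} in the Dirichlet case and by Sire, Wu and Zhou \cite[Theorem 1.3]{SWZ} in the free case. See \cite{LW10,SWZ} for its uniqueness and \cite{Hong11} for the whole plane. We use only the following two properties of this solution.
\begin{enumerate}
\item[(W1)] There is a finite set $\mathcal T\subset(0,\infty)$ such that $(u,d)$ is a classical solution, of class $C^{2,1}$ up to the boundary, at all positive times outside $\mathcal T$.
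\item[(W2)] $(u,d)$ is weakly continuous from $[0,\infty)$ to $L^2\times H^1$, and the energy $E(t)=\frac12\int_\Omega(|u|^2+|\nabla d|^2)$ is nonincreasing and right continuous.
\end{enumerate}
It is also shown in \cite{LLW10,SWZ} that, at each singular time, a definite amount of energy concentrates and a harmonic bubble forms along a sequence of times.

These results bound the number of singular \emph{times}. Whether the set of singular \emph{points} is finite is posed as an open question by Lin and Wang \cite[Section 2]{LW14}. The statement is occasionally quoted as part of \cite{LLW10}, for instance in the introduction of \cite{LSWZ26}, but we know of no proof. For the harmonic map heat flow, finiteness follows from Struwe's local energy inequality \cite{Struwe85}, and the lost energy is identified in \cite{Qing95,DT95,LW98,JLZ19}. For \eqref{LCF}, the local energy flux contains the pressure and the term $|u||\nabla d|^2$, which the energy law does not control. Wang and Xu \cite{WX14} point out the same obstruction to locating bubbles at infinite time. Since $H^1\not\subset L^\infty$, the fluid might carry a small bubble along a path of infinite length in finite time.

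\medskip

We show that this does not happen. A point of $\overline\Omega\times(0,\infty)$ is called \emph{regular} if $|u|+|\nabla d|$ is bounded in a relative space-time neighborhood of it, and \emph{singular} otherwise.

\begin{theorem}\label{ThmA}
Let $(u,d)$ be the global weak solution of \eqref{LCF} with either \eqref{PFB} or \eqref{DBC}. Then the following properties hold.
\begin{enumerate}
\item The set $\mathcal S\subset\overline\Omega\times(0,\infty)$ of singular points is finite.
\item $u\in C([0,\infty),L^2(\Omega))\cap L^1_{\rm loc}([0,\infty),L^\infty(\Omega))$.
\item For every $T>0$, as $t\nearrow T$,
\[
|\nabla d(t)|^2dx\rightharpoonup|\nabla d(T)|^2dx+\sum_{(x,T)\in\mathcal S}m(x,T)\,\delta_x
\]
as Radon measures on $\overline\Omega$. Each $m(x,T)$ is a positive integer multiple of $4\pi$. It is a multiple of $8\pi$ if $x\in\Omega$, and for all $x$ in the Dirichlet case.
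\item For every $t>0$,
\[
2E(t)+\int_0^t\!\!\int_\Omega\big(4|\DD u|^2+2|\Delta d+|\nabla d|^2d|^2\big)+\sum_{(x,T)\in\mathcal S,\ T\le t}m(x,T)=2E(0).
\]
In particular $\#\mathcal S\le\frac1{4\pi}\int_\Omega(|u_0|^2+|\nabla d_0|^2)$, even if interior points are counted twice.
\end{enumerate}
\end{theorem}

The main step is an a priori estimate which depends only on the energy.

\begin{theorem}\label{ThmB}
Let $(u,d)$ be a classical solution of \eqref{LCF} on $\overline\Omega\times[0,T]$ with \eqref{PFB} or \eqref{DBC}, and let $E(0)\le E_0$. Then
\[
\int_0^T\|u(t)\|_{L^\infty(\Omega)}\,dt\le C(\Omega,h,E_0)\,(1+T).
\]
\end{theorem}

\begin{remark}
\noindent
\begin{enumerate}
\item Theorem \ref{ThmA} strengthens parts (1) and (3) of \cite[Theorem 1.3]{SWZ}. In the Dirichlet case it answers the question of \cite{LW14}. No smallness, symmetry or single-bubble assumption is made.
\item For a small coupling constant, solutions that blow up at finitely many prescribed points are constructed in \cite{LLWWZ22} and, in the half plane, in \cite{LSWZ23}. The latter have mass $8\pi$ at interior points and $4\pi$ at boundary points.
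\item As in \cite{SWZ}, the supporting curve in \eqref{PFB} is the equator. We do not address the continuity of $d(T)$ at singular points, or the behavior as $t\to\infty$.
\end{enumerate}
\end{remark}

To prove Theorem \ref{ThmB} we show that, at most times, the dissipation above frequency $\lambda$ decays faster than $1/\log\lambda$. At such times the director has a long range of scales carrying little energy. The energy stored at smaller scales is then very close to a multiple of $2\pi$, so it cannot be released gradually. Comparing two such times and iterating gives the decay.

Several ingredients are borrowed. The estimate for the Hopf differential goes back to Topping \cite{Topping04}, and Du, Huang and Wang \cite{DHW22} used this differential to control the Ericksen stress. Lemma \ref{lem:quant} is a localized relative of Waldron's \L ojasiewicz inequality \cite[Theorem 1.1(a)]{Waldron}; we prove it differently, by the argument of Allard's strong constancy lemma \cite{Allard86}. Lemma \ref{lem:gap} combines the Jacobian structure exploited by H\'elein \cite{Helein90} with frequency envelopes as in Tao \cite{Tao01}.

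\medskip

Sections \ref{sec2} and \ref{sec3} contain the preliminaries and the fixed-time estimates. Theorem \ref{ThmB} is proved in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{ThmA} in Section \ref{sec6}.

\section{Notations and preliminaries}\label{sec2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $\ip\cdot\cdot$ for the $L^2$ pairing. Repeated indices are summed. Constants in $\lesssim$ may depend on $\Omega$, $h$ and the energy bound $E_0$. In the Dirichlet case $h$ is extended harmonically to $\Omega$, and in the free case we set $h=0$.

Let $A=-\Delta$ act on $\RR^3$-valued functions, with the condition imposed on $d$ in \eqref{PFB} in the free case and with zero boundary values in the Dirichlet case. A vector field is \emph{admissible} if it is tangent to $\partial\Omega$ in the free case, and vanishes on $\partial\Omega$ in the Dirichlet case. Let $\Hbf$ be the space of admissible divergence free $H^1$ fields and $\PP$ the Helmholtz projection. Let $\bbA$ be the Stokes operator, defined by the form $2\ip{\DD u}{\DD\varphi}$ on $\Hbf$. Korn's inequality reads $\|u\|_{H^1}\lesssim\|u\|+\|\DD u\|$.

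For $\lambda\ge1$, $S_\lambda$ is the spectral projection onto $[0,\lambda^2]$, of $A$ for $\RR^3$-valued functions and of $\bbA$ for velocity fields. For dyadic $\lambda\ge2$ put $\Pi_\lambda=S_\lambda-S_{\lambda/2}$, and put $\Pi_1=S_1$.

A divergence free field $u$ tangent to $\partial\Omega$ has a stream function $\Psi_u$, with $u=\nabla^\perp\Psi_u$, which is constant on each boundary component. We may normalize it to vanish on one chosen component. Then $\|\Psi_u\|_{W^{1,p}}\lesssim\|u\|_p$.

\begin{lemma}[Spectral localization]\label{lem:spec}
For $k\le2$ and $2\le p\le\infty$,
\begin{equation}\label{bern}
\|\nabla^kS_\lambda f\|_p\lesssim\lambda^{k+1-2/p}\|f\|.
\end{equation}
For $f$ in the form domain and $p\in\{2,4\}$,
\begin{equation}\label{bern2}
\begin{gathered}
\|S_\lambda f\|_\infty\lesssim\sqrt{\log2\lambda}\,\|f\|_{H^1},\qquad\|\nabla S_\lambda f\|_\infty\lesssim\lambda\|f\|_{H^1},\\
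\|(1-S_\lambda)f\|_p\lesssim\lambda^{-2/p}\|(1-S_\lambda)f\|_{H^1}.
\end{gathered}
\end{equation}
For every $Y\in H^1(\Omega,\RR^2)$,
\begin{equation}\label{layer}
\|\Pi_\lambda\PP Y\|\lesssim\lambda^{-1/2}\|Y\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Elliptic regularity gives $\|S_\lambda f\|_{H^m}\lesssim\lambda^m\|f\|$ for each $m$, and the Gagliardo--Nirenberg inequality gives \eqref{bern}. Summation over dyadic blocks and Ladyzhenskaya's inequality give \eqref{bern2}. For \eqref{layer}, let $\|Y\|_{H^1}=1$. The stream function of $\PP Y$ is bounded in $H^2$. Subtract its boundary value near each boundary component and cut off in a layer of width comparable to $1/\lambda$. This gives $\PP Y=Y_1+Y_2$ with $\|Y_1\|\lesssim\lambda^{-1/2}$, $Y_2\in\Hbf$ and $\|Y_2\|_{H^1}\lesssim\lambda^{1/2}$.
\end{proof}

\begin{lemma}[Semigroup estimates]\label{lem:semi}
For $0<t\le1$, $1<p<\infty$, $p\le q\le\infty$ and $k=0,1$,
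\[
\|\nabla^ke^{-t\bbA}\PP f\|_q\lesssim t^{-\frac k2-\frac1p+\frac1q}\|f\|_p,\qquad\|\bbA e^{-t\bbA}\PP f\|_q\lesssim t^{-1-\frac1p+\frac1q}\|f\|_p.
\]
The same bounds hold for $e^{-tA}$. The first bound also holds for $p=1<q$.
\end{lemma}

\begin{proof}
The Stokes operator generates an analytic semigroup on solenoidal $L^p$, and its domain is a closed subspace of $W^{2,p}$. See \cite{Giga81} for the Dirichlet case and \cite{SS07,FR16} for the free case. The same is classical for $A$. Now use the Gagliardo--Nirenberg inequality, the semigroup property and duality.
\end{proof}

Let $\Mm$ be the set of Lipschitz maps $d\in h+\Dom A$ with $|d|=1$. For $d\in\Mm$ we set $\Ee(d)=\frac12\|\nabla d\|^2$ and
\[
\tau=\Delta d+|\nabla d|^2d,\qquad\sigma=\nabla d\odot\nabla d-\tfrac12|\nabla d|^2\mathbb I_2,\qquad j_k=d\times\partial_kd,\qquad\theta=\partial_kj_k=d\times\tau.
\]
Then $\Delta d=\tau+j_k\times\partial_kd$, and $\tau\cdot\varphi=\theta\cdot(d\times\varphi)$ for every $\varphi\in\RR^3$. Also $\partial_l\sigma_{kl}=\tau\cdot\partial_kd$. In the free case $\partial_nd\cdot\partial_{\rm tan}d=0$ on $\partial\Omega$. Hence, in both cases,
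\begin{equation}\label{stress}
\ip\tau{X\cdot\nabla d}=-\ip\sigma{\nabla X}\qquad\text{for admissible }X\in H^1.
\end{equation}

For a solution of \eqref{LCF} we put
\[
D=2\|\DD u\|^2+\|\tau\|^2,\qquad\Dh=1+D,\qquad D^{>\lambda}=2\|\DD(1-S_\lambda)u\|^2+\|(1-S_\lambda)\tau\|^2.
\]
Thus $\|u\|_{H^1}^2\lesssim\Dh$ and $\|(1-S_\lambda)u\|_{H^1}^2\lesssim D^{>\lambda}$. A classical solution satisfies the energy law $E'=-D$, and
\begin{equation}\label{mom}
\ip{u_t}\varphi+2\ip{\DD u}{\DD\varphi}=-\ip{u\cdot\nabla u}\varphi-\ip\tau{\varphi\cdot\nabla d}=\ip{u\otimes u+\sigma}{\nabla\varphi}\qquad(\varphi\in\Hbf).
\end{equation}
The middle expression is $O(\Dh^{1/2}\|\varphi\|_\infty)$. So by \eqref{bern},
\begin{equation}\label{ut}
\|(\partial_t+\bbA)S_\lambda u\|+\|\partial_tS_\lambda u\|\lesssim\lambda\Dh^{1/2}.
\end{equation}

\begin{lemma}[Weak continuity of $\theta$]\label{lem:theta}
Let $\psi=f\times g$, where $f\in h+\Dom A$ and $g\in\Dom A$ are Lipschitz. For $d,d'\in\Mm$,
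\begin{equation}\label{twomaps}
\ip{\theta(d)-\theta(d')}\psi=\ip{d'\times d}{\Delta\psi}-\ip{(d-d')\times\partial_k(d+d')}{\partial_k\psi}.
\end{equation}
Along a classical solution,
\begin{equation}\label{thetat}
\frac d{dt}\ip\theta\psi=\ip\theta{\Delta\psi}-2\ip{\tau\times\partial_kd}{\partial_k\psi}+\ip{\partial_ku^l\,j_l}{\partial_k\psi}-\ip{j_k}{u\cdot\nabla\partial_k\psi}.
\end{equation}
\end{lemma}

\begin{proof}
We have $j_k(d)-j_k(d')=\partial_k(d'\times d)+(d-d')\times\partial_k(d+d')$, and we integrate by parts twice. There are no boundary terms. In the Dirichlet case $\psi=d'\times d=0$ on $\partial\Omega$. In the free case $\psi^1=\psi^2=\partial_n\psi^3=0$ there, while $d\times\partial_nd$ is horizontal and $d'\times d$ is vertical. This proves \eqref{twomaps}.

It follows that $\frac d{dt}\ip\theta\psi=\ip{d\times d_t}{\Delta\psi}-2\ip{d_t\times\partial_kd}{\partial_k\psi}$. Insert $d_t=\tau-\xi$ with $\xi=u\cdot\nabla d$. Integrate by parts using $\partial_k(d\times\xi)+2\xi\times\partial_kd=u\cdot\nabla j_k+\partial_ku^l\,j_l$ to get \eqref{thetat}.
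\end{proof}

\section{Estimates for maps with square integrable tension}\label{sec3}

In this section $d\in\Mm$ and $\Ee(d)\le E_0$.

\begin{lemma}[Hopf differential]\label{lem:hopf}
For every measurable $U\subset\Omega$,
\[
\int_U|\sigma|\lesssim|U|^{1/2}(1+\|\tau\|).
\]
In the Dirichlet case, also $\int_{\partial\Omega}|\partial_nd|^2\lesssim1+\|\tau\|$.
\end{lemma}

\begin{proof}
Let $X$ be a smooth extension of $n$. Integrating $\dv(\sigma X)$ gives
\[
\tfrac12\int_{\partial\Omega}(|\partial_nd|^2-|\partial_{\rm tan}d|^2)=\ip\tau{X\cdot\nabla d}+\ip\sigma{\nabla X},
\]
which proves the second claim.

The function $\Phi=\partial_zd\cdot\partial_zd$ has modulus comparable to $|\sigma|$, and $\partial_{\bar z}\Phi=\frac12\tau\cdot\partial_zd$. Near a boundary point, flatten the boundary conformally and extend the quadratic differential by $\overline{\Phi(\bar z)}$. The jump across the real axis is bounded by a multiple of $|\partial_nd\cdot\partial_{\rm tan}d|$. This vanishes in the free case, and has $L^1$ norm $\lesssim1+\|\tau\|$ in the Dirichlet case. So in each chart of a finite atlas, after multiplication by a cutoff, $\Phi$ is the Cauchy transform of a measure of mass $\lesssim1+\|\tau\|$. Conclude with $\int_U|z-z'|^{-1}dz\lesssim|U|^{1/2}$.
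\end{proof}

An \emph{$r$-cutoff} is a Lipschitz function $\eta:\overline\Omega\to[0,1]$ with $|\nabla\eta|\le1/r$, whose support is covered by $N$ balls of radius $6r$. The number $N=N(\Omega,h,E_0)$ is fixed by the next lemma, a form of the usual $\epsilon$-regularity (compare \cite{DT95}).

\begin{lemma}[Excision of bubbles]\label{lem:exc}
Let $v\in h+\Dom A$ with $|v|\le2$, and put $w=d-v$. For $r>0$ let
\[
\beta=r^{-1}\|w\|+r\,(1+\|\tau\|+\|v\|_{H^2}).
\]
Then there is an $r$-cutoff $\eta$ with $\|\nabla w\|_{L^2(\{\eta<1\})}\lesssim\beta$.
\end{lemma}

\begin{proof}
From $\|\nabla v\|^2=\ip{\nabla v}{\nabla d}+\ip{\Delta v}w$ we get $\|\nabla w\|\lesssim1+\beta$. So $\eta=0$ works unless $\beta\le\epsilon$, where $\epsilon$ is a small constant. Assume $\beta\le\epsilon$. We have $|\Delta w|\le g+2|\nabla w|^2$, where $g=|\tau|+|\Delta v|+2|\nabla v|^2$ satisfies $\|g\|\lesssim\beta/r$.

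Suppose that $\|\nabla w\|_{L^2(B_{2r}(x)\cap\Omega)}\le\epsilon$. Choose $\chi$ supported in $B_{2r}(x)$ with $\chi(x)=1$, $|\nabla^k\chi|\lesssim r^{-k}$ and $\partial_n\chi=0$ on $\partial\Omega$. Then $\chi w\in\Dom A$. Since $|w|\le3$, we have $|\chi\nabla w|\le|\nabla(\chi w)|+3|\nabla\chi|$. The $W^{2,4/3}$ estimate and Sobolev's inequality therefore give
\[
\|\nabla(\chi w)\|_4\lesssim\epsilon\|\nabla(\chi w)\|_4+\epsilon r^{-1/2}.
\]
By Morrey's inequality, $|w(x)|\lesssim\epsilon$, so $|w(x)|<\frac14$.

Thus every point of $Z=\{|w|\ge\frac14\}$ is the center of a ball of radius $2r$ on which $\nabla w$ has norm at least $\epsilon$. Hence $Z$ is covered by a bounded number $N$ of balls of radius $4r$. Let $\zeta=\min(1,\dist(\cdot,Z)/r)$ and test $\Delta w$ with $\zeta^2w$. As $2|w|\le\frac12$ on $\supp\zeta$, the quadratic term is absorbed, and
\[
\|\zeta\nabla w\|^2\lesssim\|w\|\|g\|+r^{-2}\|w\|^2\lesssim\beta^2.
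\]
Take $\eta=\min\big(1,(2-\dist(\cdot,Z)/r)_+\big)$.
\end{proof}

\begin{lemma}[Quantization]\label{lem:quant}
For every $r$-cutoff $\eta$,
\[
\dist\Big(\frac12\int_\Omega\eta|\nabla d|^2,\ 2\pi\ZZ\Big)\lesssim\epsilon:=\big(r(1+\|\tau\|)\big)^{1/2}+\|\nabla d\|_{L^2(\{0<\eta<1\})}.
\]
In the Dirichlet case, or if $\eta=0$ on $\partial\Omega$, one can replace $2\pi\ZZ$ by $4\pi\ZZ$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\le1$. Let $\Theta(y)$ be the number of points $x$ with $d(x)=y$ and $\eta(x)=1$, and let $J=|\partial_1d\times\partial_2d|$. The tensor $\partial_kd\otimes\partial_kd$ on $T_d\Sph$ has the same eigenvalues as $\nabla d\odot\nabla d$, and $J$ is their geometric mean. So this tensor differs from $J$ times the identity by $O(|\sigma|)$. By Lemma \ref{lem:hopf} and the area formula,
\begin{equation}\label{area}
\frac12\int_\Omega\eta|\nabla d|^2=\int_{\Sph}\Theta+O(\epsilon).
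\end{equation}
For a $C^1$ tangent field $Y$ on $\Sph$,
\[
\int_\Omega\eta\,\partial_kd\cdot\partial_k(Y(d))=-\int_\Omega(\eta\tau+\partial_k\eta\,\partial_kd)\cdot Y(d)+\int_{\partial\Omega}\eta\,\partial_nd\cdot Y(d).
\]
The first integral on the right is $O(\epsilon\|Y\|_\infty)$. So is the boundary term in the Dirichlet case, by Lemma \ref{lem:hopf}. If the boundary term is of this size, the argument for \eqref{area} gives
\begin{equation}\label{const}
\Big|\int_{\Sph}\Theta\dv Y\Big|\lesssim\epsilon\|Y\|_{C^1}.
\end{equation}

Suppose that \eqref{const} holds for all $Y$. By the Hahn--Banach theorem, $\nabla\Theta=\dv\mu_1+\mu_0$ with measures of mass $O(\epsilon)$. Hence $\Theta-\overline\Theta=\Delta^{-1}\dv(\dv\mu_1+\mu_0)$, where $\overline\Theta$ is the mean value. The operators on the right are pseudodifferential of order at most zero, so they are of weak type $(1,1)$. They commute with rotations. Mollifying over $SO(3)$ and passing to the limit, we obtain
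\[
|\{|\Theta-\overline\Theta|>t\}|\lesssim\epsilon/t\qquad(t>0).
\]
Since $\Theta$ is integer valued, $\dist(\overline\Theta,\ZZ)\lesssim\epsilon$. With \eqref{area}, this proves the claim for $4\pi\ZZ$.

In the free case, the boundary term vanishes whenever $Y$ is tangent to the equator. Let $\iota$ be the reflection in the equator, and apply \eqref{const} to $Y+\iota_*Y$. Then $\Theta+\Theta\circ\iota$ satisfies \eqref{const} for all $Y$, so $\dist(2\overline\Theta,\ZZ)\lesssim\epsilon$.
\end{proof}

Let $K\ge2$ be a parameter, which will be fixed in Section \ref{sec5}.

\begin{definition}
The map $d$ is \emph{$M$-split}, by $v\in\Mm$, if
\[
\|v\|_{H^2}+\|\nabla v\|_\infty\le M\qquad\text{and}\qquad\|d-v\|\le M^{-K}.
\]
\end{definition}

\begin{lemma}[Energy of split maps]\label{lem:splitE}
If $M\ge1$, $d$ is $M$-split by $v$, and $\|\tau\|\le M$, then
\[
\dist(\Ee(d)-\Ee(v),2\pi\ZZ)\lesssim M^{\frac12-\frac K4}.
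\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:exc} with $r=M^{-K/2}$, so that $\beta\lesssim rM$. We have $\|\nabla v\|_{L^2(\supp\eta)}\lesssim rM$. Hence $\Ee(d)-\Ee(v)=\frac12\int\eta|\nabla d|^2+O(rM)$ and $\|\nabla d\|_{L^2(\{0<\eta<1\})}\lesssim rM$. Now use Lemma \ref{lem:quant}.
\end{proof}

\begin{lemma}[Existence of a splitting]\label{lem:gap}
There are $M_*$ and $N_*$, depending on $K,\Omega,h,E_0$, with the following property. If $M\ge M_*$ and $1+\|\tau\|\le M^{1/4}$, then $d$ is $M^{(4K+5)^i}$-split for some integer $0\le i\le N_*$.
\end{lemma}

\begin{proof}
\emph{Step 1: Hodge decomposition.} Write $j^i=\nabla^\perp B^i+R^i$ for $i=1,2,3$. Here $\nabla^\perp B^i$ is the orthogonal projection of $j^i$ onto $\nabla^\perp H^1$, and $B^i$ has mean zero. The one exception is $i=3$ in the free case, where we project onto $\nabla^\perp H^1_0$ and take $B^3\in H^1_0$. Then $R^i$ is curl free, $\dv R^i=\theta^i$, and the tangential trace of $R^i$ vanishes. In the exceptional case the normal trace vanishes instead, because $j^3\cdot n=0$. By Gaffney's inequality, $\|R\|_{H^1}\lesssim1+\|\tau\|$.

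Decompose each $B^i$ spectrally, using the Neumann or Dirichlet Laplacian accordingly. Put
\[
c_\lambda=\|\Pi_\lambda(d-h)\|_{H^1},\qquad b_\lambda=\|\Pi_\lambda B\|_{H^1},\qquad\gamma_\lambda=b_\lambda+c_\lambda\qquad(\lambda\ge2).
\]
We regard $h$ as an additional piece of $d$ of frequency one, and let $\gamma_1$ be a large constant. Then $\sum\gamma_\lambda^2\lesssim1$.

\emph{Step 2: A quadratic inequality.} The form $\mathcal J(f_1,f_2,f_3)=\int f_1\nabla^\perp f_2\cdot\nabla f_3$ is alternating when one of its arguments vanishes on $\partial\Omega$. Suppose this is so, and that the arguments are dyadic pieces of frequencies $\lambda_1,\lambda_2,\lambda_3$. Place the highest frequency in the first slot, and estimate the gradient of the lowest in $L^\infty$. This gives
\begin{equation}\label{tri}
|\mathcal J(f_1,f_2,f_3)|\lesssim\frac{\min\lambda_i}{\max\lambda_i}\prod_i\|f_i\|_{H^1}.
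\end{equation}
Let $\varphi=\Pi_\lambda\varphi$ with $\|\nabla\varphi\|=1$. We use the identities
\[
\ip{\nabla(d-h)}{\nabla\varphi}=-\ip{\tau+R_k\times\partial_kd}\varphi-\ip{(\nabla^\perp B)_k\times\partial_kd}\varphi,\qquad\ip{\nabla B}{\nabla\varphi}=\ip j{\nabla^\perp\varphi},
\]
where in each identity $\varphi$ has the boundary condition of the function on the left. The last terms are sums of $\pm\mathcal J(\varphi^i,B^k,d^l)$ and $\pm\mathcal J(d^k,d^l,\varphi^i)$ with $\{i,k,l\}=\{1,2,3\}$.

In the free case, the factor with index $3$ vanishes on $\partial\Omega$. In the Dirichlet case, every term has a factor vanishing on $\partial\Omega$, except $\mathcal J(h^k,h^l,\varphi^i)$ in the second identity. That term is $O(\lambda^{-1/2})$, by an integration by parts and the trace inequality. Moreover, $R$ is bounded by $C_p(1+\|\tau\|)$ in every $L^p$ with $p<\infty$.

Write $[x]=\max(x,1/x)$. Sum \eqref{tri} over the pieces of $B$ and $d$, using $2\gamma_\mu\gamma_\nu\le\gamma_\mu^2+\gamma_\nu^2$. For each $0<\epsilon\le\frac14$ we find
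\begin{equation}\label{quad}
c_\lambda\lesssim_\epsilon(1+\|\tau\|)\lambda^{\epsilon-1}+\sum_\mu[\lambda/\mu]^{\epsilon-1}\gamma_\mu^2,\qquad b_\lambda\lesssim\lambda^{-1/2}+\sum_\mu[\lambda/\mu]^{-3/4}\gamma_\mu^2.
\end{equation}

\emph{Step 3: Decay in a gap.} Let $\epsilon_0$ be a small constant. For $M'=M^{(4K+5)^i}$, $i\ge0$, the bands $[\lambda_1,\lambda_2]=[M'^{1/2},M'^{2K+2}]$ are disjoint. So for some $i\le N_*$ we have $\gamma_\mu\le\epsilon_0$ throughout the band.

Let $\omega_\lambda=(\lambda_1/\lambda)^{1/2}+(\lambda/\lambda_2)^{1/2}$, and let $m$ be the maximum of $\gamma_\lambda/\omega_\lambda$ over the band. We have $\sum_\mu[\lambda/\mu]^{-3/4}\omega_\mu\lesssim\omega_\lambda$. So \eqref{quad} with $\epsilon=\frac14$ gives $m\lesssim1+\epsilon_0m$, and hence $m\lesssim1$. Therefore $\gamma_\mu^2\lesssim\min(1,\lambda_1/\mu+\mu/\lambda_2)$ for all $\mu$. Inserting this into \eqref{quad},
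\[
c_\lambda\lesssim_\epsilon(\lambda_1/\lambda)^{1-\epsilon}\qquad\text{for }\lambda\le2\lambda_*,\quad\text{where }\lambda_*=M'^{K+1}.
\]
Take $\epsilon=1/(8K+8)$ and $\tilde v=h+S_{\lambda_*}(d-h)$. Then
\[
\|\tilde v\|_{H^2}+\|\nabla\tilde v\|_\infty\lesssim1+\sum_{\lambda\le2\lambda_*}\lambda c_\lambda\lesssim M'^{5/8},\qquad\|d-\tilde v\|\lesssim M'^{-K-1},\qquad\|\nabla\tilde v\|\lesssim1.
\]
For large $M$ these bounds force $||\tilde v|-1|\le\frac12$ everywhere. The map $v=\tilde v/|\tilde v|$ satisfies the boundary condition and obeys the same bounds. So $d$ is $M'$-split by $v$.
\end{proof}

\section{Energy estimate between two good times}\label{sec4}

Let $(u,d)$ be a classical solution on $[0,T]$ with $T\le1$ and $E(0)\le E_0$. Extend $D$ by zero outside $[0,T]$. Let $M$ be large, depending on $K,\Omega,h,E_0$, and put $L=\log M$. The set $G(M)$ of \emph{good times} consists of those $t\in[0,T]$ for which
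\begin{equation}\label{good}
d(t)\text{ is $M$-split},\qquad D(t)\le L^4,\qquad\int_t^{t+s}D\le sM^2\ \text{ for all }s>0.
\end{equation}
All three conditions are closed, so $G(M)$ is compact. Given $\delta>0$, let $\Lambda_0=\delta^{-1/4}$, and let $\Lambda_\pm$ be the largest dyadic number not exceeding $\delta^{-1/2}L^{\pm3}$. We write $S_\pm=S_{\Lambda_\pm}$.

\begin{proposition}\label{prop:two}
There is an absolute constant $q$ with the following property. Let $M^{-K/8}\le\delta\le M^{-q}$, and let $I=[t_0,t_1]$ with $t_0,t_1\in G(M)$ and $|I|\le\delta$. Then
\[
\int_ID^{>\Lambda_+}\lesssim L^{1/2}\int_I\big(D^{>\Lambda_-}-D^{>\Lambda_+}\big)+\frac{\log L}{L^{1/2}}\int_ID^{>\Lambda_0}+L^{-6}\int_ID+L^{-2}\delta.
\]
\end{proposition}

In this section $X\lessapprox Y$, or $X=O^*(Y)$, means $|X|\le CM^aY$ with an absolute exponent $a$. The exponent does not depend on $q$ or $K$, since we may assume $\log(1/\delta)\le M$. The number $q\ge10$ will be chosen large in terms of the finitely many exponents that occur. Note that
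\[
\int_I\Dh\lessapprox\delta,\qquad\Lambda_\pm^2\delta\lessapprox1.
\]
Let $v$ split $d(t_0)$, and put $w(t)=d(t)-v$ and $\tau_0=\tau(t_0)$. Intermediate times need not be good.

\begin{lemma}[Bounds at intermediate times]\label{lem:int}
Let $X=S_+u\cdot\nabla v$. At every $t\in I$, $X$ lies in the form domain of $A$, and
\begin{gather}
\|w\|\lessapprox\delta,\qquad\|S_+u\|_{H^1}+\|S_+u\|_\infty+\delta^{1/2}\|\nabla S_+u\|_\infty+\|X\|_{H^1}\lessapprox1,\label{i1}\\
\|S_+(u\cdot\nabla d-X)\|\lessapprox\delta^{1/4}\Dh^{1/2},\label{i2}\\
\int_\Omega|\nabla w||g|\lessapprox\delta^{2/5}\Dh^{1/2}\|g\|+\delta^{3/5}\|g\|_\infty\qquad\text{for all }g,\label{i3}\\
\ip\tau{S_+u\cdot\nabla w}=O^*(\delta^{1/10}\Dh).\label{i4}
\end{gather}
\end{lemma}

\begin{proof}
Since $\frac12\frac d{dt}\|w\|^2=\ip w{\tau-u\cdot\nabla v}$, we have $\|w\|\lessapprox\delta$. By \eqref{ut},
\[
\|S_+u(t)-S_+u(t_0)\|_{H^1}\lessapprox\Lambda_+^2\delta\lessapprox1.
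\]
With \eqref{bern2}, this gives \eqref{i1}. The boundary condition for $X$ holds because $S_+u$ is admissible.

For \eqref{i2}, write $u\cdot\nabla d-X=u\cdot\nabla w+(u-S_+u)\cdot\nabla v$. The second term is $O^*(\delta^{1/2}\Dh^{1/2})$ in $L^2$. For $\varphi=S_+\varphi$ with $\|\varphi\|=1$,
\[
|\ip{u\cdot\nabla w}\varphi|\le\|w\|\|u\|_4\|\nabla\varphi\|_4\lessapprox\delta\Lambda_+^{3/2}\Dh^{1/2}.
\]

Next apply Lemma \ref{lem:exc} with $r=\delta^{3/5}$, so that $\beta\lessapprox\delta^{2/5}\Dh^{1/2}$. Splitting $\Omega$ into $\{\eta<1\}$ and $\{\eta=1\}$ gives \eqref{i3}. Finally, with $V=S_+u$, identity \eqref{stress} gives
\[
\ip\tau{V\cdot\nabla w}=\ip\tau{(1-\eta)V\cdot\nabla w}-\ip\tau{\eta V\cdot\nabla v}-\ip\sigma{\eta\nabla V}-\ip\sigma{V\otimes\nabla\eta}.
\]
The first two terms are $O^*(\delta^{2/5}\Dh)$. By Lemma \ref{lem:hopf}, the third is $O^*(r\delta^{-1/2}\Dh^{1/2})$. The last is
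\[
\lessapprox r^{-1}\int_{\{0<\eta<1\}}|\nabla d|^2\lessapprox r^{-1}(\beta^2+r^2)\lessapprox\delta^{1/5}\Dh.
\]
This proves \eqref{i4}.
\end{proof}

In the next lemma it is essential that the first term on the right carries no power of $M$, and involves only the dissipation at high frequencies.

\begin{lemma}[Oscillation of the tension]\label{lem:osc}
For $\delta^{-2/5}\le\Lambda\le\Lambda_+$ and $t\in I$,
\[
\|S_\Lambda(\tau(t)-\tau_0)\|\le C\Lambda^2\int_{t_0}^t(D^{>\Lambda_0})^{1/2}+O^*\big(\delta^{1/10}\Dh(t)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi=S_\Lambda\varphi$ with $\|\varphi\|=1$. Put $\bar v=h+S_\Lambda(v-h)$ and $\psi=\bar v\times\varphi$. By Lemma \ref{lem:spec} and interpolation,
\[
\|\bar v\|_\infty\lesssim1,\qquad\|\nabla\bar v\|_\infty\lesssim M\sqrt{\log\Lambda},\qquad\|\nabla^2\bar v\|_\infty\lesssim M\Lambda,\qquad\|\bar v\|_{H^2}\lesssim M,
\]
and $\|d-\bar v\|\lessapprox\Lambda^{-2}$ on $I$. Since $\Lambda\ge M^4$, it follows that
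\begin{equation}\label{psi}
\begin{gathered}
\|\nabla^k\psi\|_p\lesssim\Lambda^{k+1-2/p}\qquad(k\le2,\ p\ge2),\\
\|\psi-d\times\varphi\|\lessapprox\Lambda^{-1},\qquad\|\Delta\psi-d\times\Delta\varphi\|\lessapprox\Lambda.
\end{gathered}
\end{equation}
In particular $\ip\tau\varphi=\ip\theta\psi+O^*(\Lambda^{-1}\Dh^{1/2})$. As $\Lambda^2\int_I\Dh\lessapprox1$, it suffices to prove
\begin{equation}\label{claim}
\Big|\frac d{dt}\ip\theta\psi\Big|\le C\Lambda^2(D^{>\Lambda_0})^{1/2}+O^*(\Lambda^2\delta^{1/10}\Dh).
\end{equation}

We use \eqref{thetat}. By \eqref{psi}, its first term is $\ip\tau{\Delta\varphi}+O^*(\Lambda\Dh^{1/2})$. In $\ip\tau{\Delta\varphi}$ and in the second and third terms, split $\tau$ and $u$ at frequency $\Lambda_0$. The high parts contribute at most $C\Lambda^2(D^{>\Lambda_0})^{1/2}$, because $\|\Delta\varphi\|+\|\nabla\psi\|_\infty\lesssim\Lambda^2$. The low parts satisfy
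\[
\|S_{\Lambda_0}\tau\|_\infty+\|\nabla S_{\Lambda_0}u\|_\infty\lesssim\Lambda_0\Dh^{1/2},\qquad|\ip{S_{\Lambda_0}\tau}{\Delta\varphi}|\le\Lambda_0^2\|\tau\|.
\]
So they contribute at most $C\Lambda\Lambda_0\Dh^{1/2}\le C\Lambda^2\delta^{3/20}\Dh^{1/2}$.

In the fourth term write $u=u'+u''$ with $u'=S_\Lambda u$. Then
\[
|\ip{j_k}{u''\cdot\nabla\partial_k\psi}|\lesssim\|u''\|_4\|\nabla^2\psi\|_4\lesssim\Lambda^2(D^{>\Lambda_0})^{1/2}.
\]
We have $\|u'\|_\infty\lessapprox1$ by \eqref{i1}, and $|j(d)-j(v)|\le|\nabla w|+M|w|$. So \eqref{i3} gives
\[
\ip{j_k(d)-j_k(v)}{u'\cdot\nabla\partial_k\psi}\lessapprox\Lambda^2\big(\delta^{2/5}\Dh^{1/2}+\delta^{3/5}\Lambda\big)\lessapprox\Lambda^2\delta^{1/10}\Dh^{1/2}.
\]
Lastly, $\ip{j_k(v)}{u'\cdot\nabla\partial_k\psi}=-\ip{u'\cdot\nabla j_k(v)}{\partial_k\psi}=O^*(\Lambda)$. This proves \eqref{claim}.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:two}}
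\begin{proof}
Let $v'$ split $d(t_1)$, and put $\xi=v'-v\in\Dom A$. Then $\|\xi\|\lessapprox\delta$, and
\begin{equation}\label{xi}
\xi=\int_I(\tau-u\cdot\nabla d)\,dt+O(M^{-K})\qquad\text{in }L^2.
\end{equation}

\emph{Step 1: Removal of the bubbles.} By interpolation, $\|\xi\|_{H^1}\lessapprox\delta^{1/2}$. By \eqref{ut} and \eqref{bern2}, $\|u(t_0)-u(t_1)\|\lessapprox\delta^{1/2}$. Also $E(t_0)-E(t_1)=\int_ID\lessapprox\delta$. Hence $\Ee(d(t_0))-\Ee(v)$ and $\Ee(d(t_1))-\Ee(v')$ differ by $O^*(\delta^{1/2})$. By Lemma \ref{lem:splitE}, each lies within $O^*(\delta^2)$ of a multiple of $2\pi$. For large $q$ the two multiples must coincide. Therefore
\begin{equation}\label{s1}
\int_ID=\tfrac12\|u(t_0)\|^2-\tfrac12\|u(t_1)\|^2+\Ee(v)-\Ee(v')+O^*(\delta^2).
\end{equation}

We have $\Ee(v)-\Ee(v')=\ip{\Delta v}\xi-\frac12\|\nabla\xi\|^2$. Since $v\cdot\xi=-\frac12|\xi|^2$,
\[
\ip{\Delta v}\xi=\ip{\theta(v)}{v\times\xi}+O^*(\delta^2).
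\]
By \eqref{twomaps}, replacing $\theta(v)$ with $\theta(d(t_0))$ costs $O^*(M^{-K})$. So does replacing $v\times\xi$ with $d(t_0)\times\xi$ afterwards. Hence
\begin{equation}\label{s2}
\Ee(v)-\Ee(v')=\ip{\tau_0}\xi-\tfrac12\|\nabla\xi\|^2+O^*(\delta^2).
\end{equation}
Put $a_\lambda=\|\Pi_\lambda\tau_0\|$ and $F_\lambda=a_\lambda\|\Pi_\lambda\xi\|-\frac{\lambda^2}8\|\Pi_\lambda\xi\|^2$. By orthogonality,
\begin{equation}\label{s3}
\ip{\tau_0}\xi-\tfrac12\|\nabla\xi\|^2\le\ip{S_-\tau_0}\xi+\sum_{\Lambda_-<\lambda\le\Lambda_+}F_\lambda+\Lambda_+^{-2}\|\tau_0\|^2.
\end{equation}
By \eqref{good}, the last term is $\lesssim L^{-2}\delta$. So is $\|(1-S_+)u(t_0)\|^2$.

\emph{Step 2: Low frequencies.} Test \eqref{mom} with $S_+u$ and use \eqref{xi}. We get
\begin{multline*}
\tfrac12\|S_+u(t_0)\|^2-\tfrac12\|S_+u(t_1)\|^2+\ip{S_-\tau_0}\xi\\
=\int_I\big(2\|\DD S_+u\|^2+\|S_-\tau\|^2+e_1+e_2+e_3\big)+O^*(M^{-K}),
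\end{multline*}
where
\[
e_1=\ip{S_-(\tau_0-\tau)}\tau,\qquad e_2=\ip{u\cdot\nabla u}{S_+u},\qquad e_3=\ip\tau{S_+u\cdot\nabla d}-\ip{S_-\tau_0}{u\cdot\nabla d}.
\]
Lemma \ref{lem:osc} and the Cauchy--Schwarz inequality give
\[
\int_I|e_1|\le C\Lambda_-^2\delta\int_ID+O^*(\delta^{11/10})\le CL^{-6}\int_ID+O^*(\delta^{11/10}).
\]
Next, $e_2=-\ip{u\cdot\nabla S_+u}{u-S_+u}$. By \eqref{i1},
\[
|e_2|\le\|u\|_4\|\nabla S_+u\|\|u-S_+u\|_4\lessapprox\delta^{1/4}\Dh.
\]
By \eqref{i2} and \eqref{i4}, $e_3=\ip{\tau-S_-\tau_0}X+O^*(\delta^{1/10}\Dh)$. Let $\Lambda=\delta^{-2/5}\le\Lambda_-$. Then $\|(1-S_\Lambda)X\|\lessapprox\delta^{2/5}$. Lemma \ref{lem:osc} gives $\|S_\Lambda(\tau-\tau_0)\|\lessapprox\delta^{1/10}\Dh^{1/2}$. So $e_3=O^*(\delta^{1/10}\Dh)$.

Now combine this with \eqref{s1}--\eqref{s3}. Since $D-2\|\DD S_+u\|^2-\|S_-\tau\|^2\ge D^{>\Lambda_+}$, we obtain
\begin{equation}\label{s4}
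\int_ID^{>\Lambda_+}\le\sum_{\Lambda_-<\lambda\le\Lambda_+}F_\lambda+CL^{-6}\int_ID+CL^{-2}\delta+O^*(\delta^{11/10}).
\end{equation}

\emph{Step 3: Intermediate frequencies.} Fix $\Lambda_-<\lambda\le\Lambda_+$, and let $\rho=\min(|I|,L^{-1/2}\lambda^{-2})$. Square the estimate of Lemma \ref{lem:osc} with $\Lambda=\lambda$, and integrate over $[t_0,t_0+\rho]$. Since $\lambda^4\rho^2\le L^{-1}$,
\[
\rho a_\lambda^2\lesssim\int_I\|\Pi_\lambda\tau\|^2+L^{-1}\int_ID^{>\Lambda_0}+O^*(\delta^{6/5}).
\]
If $\rho=L^{-1/2}\lambda^{-2}$, then $F_\lambda\le2\lambda^{-2}a_\lambda^2=2L^{1/2}\rho a_\lambda^2$.

Otherwise $\rho=|I|$. By \eqref{i1} and \eqref{i2}, $\|\Pi_\lambda(u\cdot\nabla d)\|\lessapprox\delta^{1/4}\Dh^{1/2}$. So \eqref{xi} gives
\[
F_\lambda\le a_\lambda\int_I\|\Pi_\lambda\tau\|+O^*(\delta^{5/4})\le\rho a_\lambda^2+\int_I\|\Pi_\lambda\tau\|^2+O^*(\delta^{5/4}).
\]
In both cases,
\[
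F_\lambda\le CL^{1/2}\int_I\|\Pi_\lambda\tau\|^2+CL^{-1/2}\int_ID^{>\Lambda_0}+O^*(\delta^{6/5}).
\]
There are $O(\log L)$ values of $\lambda$, and $\sum\|\Pi_\lambda\tau\|^2\le D^{>\Lambda_-}-D^{>\Lambda_+}$. Insert this into \eqref{s4}. Finally, choose $q$ so large that the term $O^*(\delta^{11/10})$ is $\lesssim L^{-2}\delta$.
\end{proof}

\section{Integrability of the velocity and proof of Theorem \ref{ThmB}}\label{sec5}

We keep the setting of Section \ref{sec4}. Put $q_i=8^iq$, and fix $K=q_6$.

\begin{lemma}[Decay of the dissipation]\label{lem:decay}
For large $M$,
\[
\int_{G(M)}D^{>M^{q_5}}\,dt\lesssim(\log M)^{-2}.
\]
\end{lemma}

\begin{proof}
For dyadic $\delta$, let $G_\delta$ be the union of the convex hulls of $G(M)\cap J$, where $J$ runs over the closed dyadic intervals of length $\delta$. Then $G(M)\subset G_{\delta'}\subset G_\delta$ for $\delta'\le\delta$. Sum Proposition \ref{prop:two} over these hulls, of which there are $O(1/\delta)$. We obtain
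\begin{equation}\label{sum}
\int_{G_\delta}D^{>\Lambda_+}\lesssim L^{1/2}\int_{G_\delta}\big(D^{>\Lambda_-}-D^{>\Lambda_+}\big)+\frac{\log L}{L^{1/2}}\int_{G_\delta}D^{>\Lambda_0}+L^{-2}.
\end{equation}
For $0\le i\le5$, let $\delta_i$ be the largest dyadic number not exceeding $M^{-q_i}$. Put
\[
\lambda_i=M^{q_i/4},\qquad x_i=\int_{G_{\delta_i}}D^{>\lambda_i}.
\]
Let $i\le4$, and let $\delta\in[M^{-2q_i},M^{-q_i}]$ be dyadic. Then \eqref{sum} applies, and
\[
\delta_{i+1}\le\delta\le\delta_i,\qquad\lambda_i\le\Lambda_0\le\Lambda_-\le\Lambda_+\le\lambda_{i+1}.
\]
We can select $\gtrsim L/\log L$ such values of $\delta$ whose bands $(\Lambda_-,\Lambda_+]$ are disjoint. For one of them,
\[
\int_{G_{\delta_i}}\big(D^{>\Lambda_-}-D^{>\Lambda_+}\big)\lesssim\frac{\log L}L\,x_i.
\]
For this $\delta$, \eqref{sum} yields
\[
x_{i+1}\lesssim\frac{\log L}{L^{1/2}}\,x_i+L^{-2}.
\]
Since $x_0\le E_0$, five steps give $x_5\lesssim L^{-2}$.
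\end{proof}

\subsection*{Proof of Theorem \ref{ThmB}}
\begin{proof}
The energy is nonincreasing, so we may assume $T\le1$. Fix a large $M_0$. With $N_*$ from Lemma \ref{lem:gap}, set
\[
M_k=M_0^{(4K+5)^k},\qquad L_k=\log M_k,\qquad\mu_k=M_{k+N_*}^{q_5}.
\]
Since $\log\mu_{k+1}\lesssim L_k$, \eqref{bern2} gives
\begin{equation}\label{band}
\|(S_{\mu_{k+1}}-S_{\mu_k})u\|_\infty\lesssim(L_kD^{>\mu_k})^{1/2}.
\end{equation}
We integrate this over three sets which together cover $[0,T]$.

On $\{D>L_k^4\}$ we have $D^{1/2}\le L_k^{-2}D$. So this set contributes $O(L_k^{-3/2})$.

Consider next the set where the third condition in \eqref{good} fails for $M_k$. By the Hardy--Littlewood inequality, it has measure $O(M_k^{-2})$. So it contributes $O(L_k^{1/2}M_k^{-1})$.

By Lemma \ref{lem:gap}, every remaining time lies in $G(M_i)$ for some $k\le i\le k+N_*$. For these $i$ we have $\mu_k\ge M_i^{q_5}$. So by Lemma \ref{lem:decay} and the Cauchy--Schwarz inequality, the remaining times contribute $O(L_k^{-1/2})$.

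The integral of \eqref{band} over $[0,T]$ is therefore $O(L_k^{-1/2})$. This is summable, because $L_k$ grows geometrically. Finally, $\|S_{\mu_0}u\|_\infty\lesssim1$ by \eqref{bern}.
\end{proof}

\section{The singular set and proof of Theorem \ref{ThmA}}\label{sec6}

Now $(u,d)$ is the global weak solution, so that $\int_0^\infty D\le E(0)$. Apply Theorem \ref{ThmB} on compact subintervals of the finitely many components of $(0,\infty)\setminus\mathcal T$. This gives $u\in L^1_{\rm loc}([0,\infty),L^\infty)$. By (W2), $(u,d)$ is strongly right continuous in $L^2\times H^1$, and $d$ is continuous in $L^2$. Fix $T\in\mathcal T$.

\begin{lemma}[Continuity of the velocity]\label{lem:cont}
We have $u\in C([0,\infty),L^2)$. Moreover,
\begin{equation}\label{Psi}
\|\Psi_{u(t)}-\Psi_{u(t')}\|\lesssim|t-t'|^{1/4}\qquad\text{for }|t-t'|\le1.
\end{equation}
\end{lemma}

\begin{proof}
For $t'<t$ and $\lambda\ge2$, \eqref{ut} gives
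\[
\|\Pi_\lambda u(t)\|\le\|\Pi_\lambda u(t')\|+C\lambda\int_{t'}^te^{-\lambda^2(t-s)/4}\Dh(s)^{1/2}ds.
\]
We have $\sum_\lambda\lambda^2e^{-\lambda^2(s+s')/4}\lesssim1/(s+s')$. So Hilbert's inequality yields, for dyadic $\lambda$,
\[
\|(1-S_\lambda)u(t)\|\le\|(1-S_\lambda)u(t')\|+C\Big(\int_{t'}^t\Dh\Big)^{1/2}.
\]
Choose $t'$ close to $T$, and then $\lambda$ large. The high frequencies are then uniformly small on $[t',T]$, while $S_\lambda u$ is continuous. Hence $u$ is left continuous at $T$.

Given $g\in L^2$, solve $-\Delta\zeta=g$, with $\zeta=0$ on the chosen boundary component and $\partial_n\zeta=0$ on the others. Then $\ip{\Psi_u}g=\ip u{\nabla^\perp\zeta}$. So \eqref{layer} gives $\|\Psi_{\Pi_\lambda u}\|\lesssim\lambda^{-1/2}\|\Pi_\lambda u\|$. By \eqref{ut}, the left side of \eqref{Psi} is at most $C\sum_\lambda\lambda^{-1/2}\min(1,\lambda|t-t'|^{1/2})$.
\end{proof}

\begin{lemma}[Convergence of the energy measures]\label{lem:meas}
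There is a measure $\nu\ge0$ on $\overline\Omega$ such that $|\nabla d(t)|^2dx\rightharpoonup|\nabla d(T)|^2dx+\nu$ as $t\nearrow T$.
\end{lemma}

\begin{proof}
By lower semicontinuity and a partition of unity, it suffices to show that $\int\phi|\nabla d(t)|^2$ converges when $\phi$ is smooth and its support meets at most one boundary component. Normalize stream functions on that component, and put $\mathcal Ku=\Psi_u\nabla^\perp\phi$. Then
\[
\phi u+\mathcal Ku=\nabla^\perp(\phi\Psi_u)\in\Hbf,\qquad\|\mathcal Ku\|_{H^1}\lesssim\|u\|,\qquad\|\mathcal Ku\|_\infty\lesssim\Dh^{1/2}.
\]
The director equation gives
\[
\frac12\frac d{dt}\int\phi|\nabla d|^2=-\ip{\phi\tau+\nabla\phi\cdot\nabla d}{\tau-u\cdot\nabla d}=\ip\tau{\phi u\cdot\nabla d}+O(\Dh+\|u\|_\infty).
\]
Test \eqref{mom} with $\phi u+\mathcal Ku$, and use $\|u\|_4^2\lesssim\Dh^{1/2}$. Adding the two identities,
\begin{equation}\label{loc}
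\frac12\frac d{dt}\int\phi\,(|u|^2+|\nabla d|^2)+\ip{u_t}{\mathcal Ku}=O(\Dh+\|u\|_\infty).
\end{equation}
The right side is integrable up to $T$, by Theorem \ref{ThmB}.

Expand $\ip{u_t}{\mathcal Ku}=\sum_{\lambda,\mu}\ip{\partial_t\Pi_\lambda u}{\mathcal K\Pi_\mu u}$. By \eqref{layer}, $\Pi_\lambda\PP\mathcal K$ has norm $O(\lambda^{-1/2})$ on $L^2$. By \eqref{ut}, a term with $\lambda\le\mu$ is therefore $O(\lambda^{1/2}\mu^{-1}\Dh)$. A term with $\lambda>\mu$ equals
\[
\frac d{dt}\ip{\Pi_\lambda u}{\mathcal K\Pi_\mu u}+O(\lambda^{-3/2}\mu\Dh).
\]
Both bounds are summable. Hence $\ip{u_t}{\mathcal Ku}=\frac d{dt}Q(u)+O(\Dh)$, where $Q(u)=\sum_{\lambda>\mu}\ip{\Pi_\lambda u}{\mathcal K\Pi_\mu u}$ is a bounded quadratic form on $L^2$. The claim follows from \eqref{loc} and Lemma \ref{lem:cont}.
\end{proof}

\begin{lemma}[Structure of the defect measure]\label{lem:atoms}
The measure $\nu$ is a finite sum of point masses, each of which belongs to $4\pi\ZZ$. The mass belongs to $8\pi\ZZ$ at interior points, and at all points in the Dirichlet case.
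\end{lemma}

\begin{proof}
\emph{Step 1: Regularization of the energy.} For $0<r\le1$, consider the Moreau--Yosida regularization
\[
\Ee_r(d)=\min_v\Big(\Ee(v)+\frac1{2r^2}\|d-v\|^2\Big)\le\Ee(d),
\]
where $v-h$ runs over the form domain of $A$. The minimizer lies in $h+\Dom A$ and solves $-r^2\Delta v=d-v$. So $\|d-v\|\lesssim r$ and $\|v\|_{H^2}\lesssim1/r$. Each component of $v$ is bounded by $1$, by the maximum principle.

Along the flow we have $\ip{d-v}{u\cdot\nabla(d-v)}=0$. Therefore
\[
\frac d{dt}\Ee_r(d)=r^{-2}\ip{d-v}{\tau-u\cdot\nabla v}=r^{-2}\ip{d-v}\tau-\ip{\nabla v\odot\nabla v}{\nabla u}=O(r^{-1}\Dh^{1/2}),
\]
where we used $\|\nabla v\|_4^2\lesssim\|v\|_{H^2}$.

Choose $t_k\nearrow T$ with $(T-t_k)\Dh(t_k)\to0$. Let $r_k=(T-t_k)^{1/2}$, and let $v_k$ be the minimizer for $\Ee_{r_k}(d(t_k))$. Since $\Ee_r$ is continuous on $L^2$,
\[
\Ee(v_k)+\frac1{2r_k^2}\|d(t_k)-v_k\|^2\le\Ee(d(T))+C\Big(\int_{t_k}^T\Dh\Big)^{1/2}.
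\]
Also $v_k\to d(T)$ in $L^2$. By lower semicontinuity,
\[
v_k\to d(T)\ \text{ in }H^1,\qquad\|d(t_k)-v_k\|=o(r_k).
\]
The Euler--Lagrange equation then gives $r_k\|v_k\|_{H^2}\to0$.

\emph{Step 2: Excision.} Apply Lemma \ref{lem:exc} to $d(t_k)$, $v_k$ and $r_k$. By Step 1, $\beta\to0$. The resulting $r_k$-cutoffs $\eta_k$ have supports of measure tending to zero. Hence
\[
(1-\eta_k)|\nabla d(t_k)|^2\to|\nabla d(T)|^2\ \text{ in }L^1,\qquad\|\nabla d(t_k)\|_{L^2(\{0<\eta_k<1\})}\to0.
\]
So $\eta_k|\nabla d(t_k)|^2dx\rightharpoonup\nu$. Along a subsequence, the centers of the $N$ balls converge. Thus $\nu$ is supported on at most $N$ points. For large $k$, the part of $\eta_k$ near one of these points is itself an $r_k$-cutoff. It vanishes on $\partial\Omega$ if the point is interior. Lemma \ref{lem:quant} applied to it gives the stated masses.
\end{proof}

It remains to prove regularity away from the atoms. We have no local estimate for the pressure, so we localize through the stream function.

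\begin{lemma}[Regularity away from the atoms]\label{lem:reg}
If $x_0\in\overline\Omega$ and $\nu(\{x_0\})=0$, then $(x_0,T)$ is regular.
\end{lemma}

\begin{proof}
All cutoffs below are smooth, equal $1$ near $x_0$, and have vanishing normal derivative on $\partial\Omega$. Constants may depend on them.

\emph{Step 1: A local $L^4$ bound.} By Lemmas \ref{lem:meas} and \ref{lem:atoms}, $t\mapsto\nabla d(t)$ is continuous at $T$ in $L^2$ of a neighborhood of $x_0$. So for a cutoff $\zeta$ with small support, $\epsilon=\sup_t\|\nabla d(t)\|_{L^2(\supp\zeta)}$ is as small as we wish, the supremum being over $t$ near $T$. The embedding $W^{1,1}\subset L^2$ and the $H^2$ estimate for $\zeta^2(d-h)$ give
\[
\|\zeta\nabla d\|_4^2\le C(\Omega)\,\epsilon\|\zeta^2\nabla^2d\|+C_\zeta,\qquad\|\zeta^2\nabla^2d\|\le C(\Omega)\big(\|\tau\|+\|\zeta\nabla d\|_4^2\big)+C_\zeta.
\]
Hence $\|\zeta\nabla d\|_4^4\lesssim\Dh$. Also $\|u\|_4^4\lesssim\Dh$. So we can choose a neighborhood $U$ of $x_0$ and an interval $J=(t_*,t^*)\ni T$ such that $|u|+|\nabla d|$ has an arbitrarily small norm $\epsilon'$ in $L^4(U\times J)$. We may assume that $U$ meets at most one boundary component, on which we normalize stream functions, and that $\overline J\cap\mathcal T=\{T\}$.

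\emph{Step 2: Localized equations.} Let $\chi$ be a cutoff supported in $U$, and put $U_\chi=\supp\chi$. Define
\[
\mathcal L\varphi=\nabla^\perp(\chi\Psi_\varphi)=\chi\varphi+\Psi_\varphi\nabla^\perp\chi,\qquad\Xi=u\otimes u+\sigma.
\]
Then $\mathcal L$ maps $\Hbf$ to itself. Testing \eqref{mom} with $\mathcal L\varphi$ gives
\begin{equation}\label{locu}
\frac d{dt}\ip{\mathcal Lu+Y}\varphi+2\ip{\DD\mathcal Lu}{\DD\varphi}=\ip{\chi\Xi}{\nabla\varphi}+\mathcal R(\varphi),
\end{equation}
where the solenoidal field $Y$ is defined by
\[
\ip Y\varphi=\ip u{\mathcal L\varphi}-\ip{\mathcal Lu}\varphi=-\int\Psi_u\,(2\nabla\chi\cdot\nabla\Psi_\varphi+\Psi_\varphi\Delta\chi).
\]
Thus $Y$ depends linearly on $\Psi_u$. For $2\le p<\infty$,
\[
\|Y\|_p\lesssim\|\Psi_u\|_{L^p(U_\chi)},\qquad|\mathcal R(\varphi)|\lesssim\|\Xi\|_{L^p(U_\chi)}\|\varphi\|_{p'}+\big\||u|+|\Psi_u|\big\|_{L^p(U_\chi)}\|\varphi\|_{W^{1,p'}}.
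\]
To check the bound for $\mathcal R$, put $\Gamma(\varphi)=\DD\mathcal L\varphi-\chi\DD\varphi$, which contains no derivative of $\varphi$. The viscous commutator is $2\ip{\Gamma(u)}{\DD\varphi}-2\ip{\DD u}{\Gamma(\varphi)}$, and we integrate its second term by parts. On $\partial\Omega$ the fields $u$, $\varphi$ and $\nabla\chi$ are tangential, and $\chi\Psi_\varphi$ vanishes. So $\Gamma(\varphi)n$ is normal, and no boundary term appears.

Since $u$ is continuous in $L^2$, Duhamel's formula for \eqref{locu} holds across $T$:
\begin{multline}\label{duh}
\mathcal Lu(t)=e^{-(t-t_*)\bbA}\big(\mathcal Lu(t_*)+Y(t_*)-Y(t)\big)+\int_{t_*}^t\bbA e^{-(t-s)\bbA}\big(Y(s)-Y(t)\big)ds\\
+\int_{t_*}^te^{-(t-s)\bbA}\big(\ip{\chi\Xi}{\nabla\,\cdot\,}+\mathcal R\big)(s)\,ds.
\end{multline}
The last integral is defined by duality. For the director, $\chi(d-h)$ satisfies the boundary condition of $A$, and
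\begin{equation}\label{locd}
(\partial_t+A)(\chi(d-h))=\chi(|\nabla d|^2d-u\cdot\nabla d)-2\nabla\chi\cdot\nabla(d-h)-\Delta\chi\,(d-h).
\end{equation}

\emph{Step 3: Bootstrap.} The function $\Psi_u$ is bounded in $H^1$. By \eqref{Psi} and interpolation, $Y$ is H\"older continuous in time with values in $L^{16}$. So by Lemma \ref{lem:semi}, the first two terms of \eqref{duh} are bounded in $L^\infty_tL^{16}_x$. The same holds for the contribution of $\mathcal R$. Indeed, with $p=2$, the kernels $(t-s)^{-7/16}$ and $(t-s)^{-15/16}$ act on functions in $L^2_t$ and $L^\infty_t$ respectively. The last two terms in \eqref{locd} contribute to $\nabla(\chi(d-h))$ in the same way.

The remaining terms are linear in $Z=(\chi u,\chi\nabla d)$, with coefficients bounded by $C(|u|+|\nabla d|)1_U$. Thus
\[
Z=Z_0+\mathcal NZ,\qquad Z_0\in L^{16}(\Omega\times J),
\]
with a linear operator $\mathcal N$. Apply Lemma \ref{lem:semi} with $\frac1p=\frac1\ell+\frac14$ and target exponent $\ell$, and then the Hardy--Littlewood--Sobolev inequality for the kernel $(t-s)^{-3/4}$. This shows that $\mathcal N$ has norm $O(\epsilon')$ on $L^\ell(\Omega\times J)$ for $\ell=4$ and $\ell=16$. Since $Z\in L^4$, the Neumann series gives $Z\in L^{16}$.

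Repeat Step 2 with a smaller cutoff, and consider times bounded away from $t_*$. Now $\Xi$, $u$ and the right side of \eqref{locd} lie in $L^8(U_\chi\times J)$. The kernel $(t-s)^{-5/8}$ lies in $L^{8/7}$. Hence $\nabla d$ is bounded near $(x_0,T)$, and so are the first and last terms of \eqref{duh}. The second term is still bounded in $L^\infty_tL^{16}_x$. So $\Psi_u\in L^\infty_tW^{1,16}_x$ near $(x_0,T)$. Interpolating with \eqref{Psi}, we get $\Psi_u\in C^\kappa_tL^\infty_x$ there, for some $\kappa>0$.

Shrink $\chi$ and $J$ once more. Then $Y\in C^\kappa_tL^p_x$ for every $p<\infty$. Taking $p>1/\kappa$ in Lemma \ref{lem:semi}, we see that the second term of \eqref{duh} is bounded too. Hence $u$ is bounded near $(x_0,T)$.
\end{proof}

\subsection*{Proof of Theorem \ref{ThmA}}
\begin{proof}
By (W1), singular points occur only at times $T\in\mathcal T$. An atom of $\nu$ is clearly a singular point, and by Lemma \ref{lem:reg} there are no others at time $T$. So (1) and (3) follow from Lemmas \ref{lem:meas} and \ref{lem:atoms}. Part (2) is Theorem \ref{ThmB} together with Lemma \ref{lem:cont}. By (2) and (3), $2E$ jumps down by exactly $\nu(\overline\Omega)$ at $T$. Since $E$ is right continuous and $E'=-D$ outside $\mathcal T$, we obtain (4).
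\end{proof}

\end{document}
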